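\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Note}[Theorem]{Note}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\boldsymbol{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Dual structures of odd dimensional manifolds]
{Dual structures of odd dimensional manifolds:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jany\v{s}ka and Modugno proved that duality takes
almost--cosymplectic--contact, cosymplectic and contact structures
exactly to regular almost--coPoisson--Jacobi, coPoisson and Jacobi
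structures. We derive the three equivalences at once from a single
commutator of vector fields, built from functions which are constant
along the Reeb field. The proof is self--contained and uses only
Cartan's formulas and the straightening of a vector field.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{JM} Jany\v{s}ka and Modugno considered a 1--form $\omega$ and
a 2--form $\Omega$ on an odd dimensional manifold, together with the
dual vector field $E$ and 2--vector $\Lambda$. Their main result
\cite[Theorem 1.14]{JM} translates three differential conditions on
$(\omega,\Omega)$ into conditions on the Schouten brackets
$[E,\Lambda]$ and $[\Lambda,\Lambda]$. It extends the correspondence
between contact and Jacobi structures due to Kirillov \cite{Kir} and
Lichnerowicz \cite{Lic}. These brackets have also been computed in
wider settings, see \cite{AZ,BLLZ,LGIMR,NP}.

Here we give a short proof of the whole theorem. The idea is to test
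the brackets only on functions $f$ with $E.f=0$. Nothing is lost,
because their differentials fill a hyperplane at each point, and this
is enough to determine an alternating tensor. On the other hand, for
such functions the equation $i_X\Omega=df$ can be solved exactly, so
that the correction terms typical of odd dimension never appear.

Section 1 fixes the definitions and the linear algebra of duality.
Section 2 contains the proof, followed by a comparison with the earlier
ones. In Section 3 we illustrate the result in dimension three.

\section{Geometrical structures}

Throughout, $\M$ is a smooth manifold of dimension $2n+1$, and our
conventions are those of \cite{JM}. Inner products fill the first
arguments of a tensor, with $i_{\alpha\wedge\beta}=i_\beta\,i_\alpha$,
and likewise for vectors.

Given a 2--vector $\Lambda$, we write, for 1--forms $\alpha,\beta$, a
2--form $F$ and functions $f,g$,
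\[
\alpha^\sharp=\Lambda^\sharp(\alpha):=i_\alpha\Lambda\,,\qquad
F^\sharp(\alpha,\beta):=F(\alpha^\sharp,\beta^\sharp)\,,\qquad
\{f,g\}:=\Lambda(df,dg)\,.
\]
Thus $F^\sharp=(\Lambda^\sharp\otimes\Lambda^\sharp)(F)$,
$\alpha(\beta^\sharp)=-\beta(\alpha^\sharp)$ and
$df^\sharp.g=\{f,g\}$. Given a 2--form $\Omega$, we write
$X^\flat=\Omega^\flat(X):=i_X\Omega$.

For a vector field $E$, the Schouten brackets $[E,\Lambda]$ and
$[\Lambda,\Lambda]$ are defined, on closed forms $\beta$ of degree 2
and 3 respectively, by
\[
i_{[E,\Lambda]}\beta=i_E\,d\,i_\Lambda\beta-i_\Lambda\,d\,i_E\beta\,,
\qquad
i_{[\Lambda,\Lambda]}\beta=2\,i_\Lambda\,d\,i_\Lambda\beta\,.
\]
For $\beta=df\wedge dh$ and $\beta=df\wedge dg\wedge dh$, these
definitions read
\begin{align*}
[E,\Lambda](df,dh)&=E.\{f,h\}-\{f,E.h\}-\{E.f,h\}\,,\\
\tfrac12[\Lambda,\Lambda](df,dg,dh)
&=\{\{f,g\},h\}-\{f,\{g,h\}\}+\{g,\{f,h\}\}\,,
\end{align*}
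that is, since $h$ is arbitrary,
\begin{equation}\label{schouten}
\begin{aligned}
i_{df}[E,\Lambda]&=[E,df^\sharp]-d(E.f)^\sharp\,,\\
\tfrac12\,i_{df\wedge dg}[\Lambda,\Lambda]
&=d\{f,g\}^\sharp-[df^\sharp,dg^\sharp]\,.
\end{aligned}
\end{equation}

\subsection{Covariant and contravariant pairs}

A \emph{regular covariant pair} $(\omega,\Omega)$ consists of a 1--form
and a 2--form such that $\omega\wedge\Omega^n$ has no zeros. A
\emph{regular contravariant pair} $(E,\Lambda)$ consists of a vector
field and a 2--vector such that $E\wedge\Lambda^n$ has no zeros. In
particular, $\Omega$ and $\Lambda$ have rank $2n$.

\begin{Definition}\cite{JM}
A regular covariant pair $(\omega,\Omega)$ is called
\emph{almost--cosymplectic--contact} if $d\Omega=0$,
\emph{cosymplectic} if $d\Omega=0$ and $d\omega=0$, and
\emph{contact} if $\Omega=d\omega$.
\end{Definition}

\begin{Definition}\cite{JM}
A regular contravariant pair $(E,\Lambda)$ is called \emph{coPoisson}
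if $[E,\Lambda]=0$ and $[\Lambda,\Lambda]=0$, and \emph{Jacobi} if
$[E,\Lambda]=0$ and $[\Lambda,\Lambda]=-2\,E\wedge\Lambda$.

If $\omega$ is a 1--form with $i_E\omega=1$ and $i_\omega\Lambda=0$,
the triple $(E,\Lambda,\omega)$ is called
\emph{almost--coPoisson--Jacobi} if
\[
[E,\Lambda]=-E\wedge(L_E\omega)^\sharp\,,\qquad
[\Lambda,\Lambda]=2\,E\wedge(d\omega)^\sharp\,.
\]
\end{Definition}

\subsection{Dual pairs}

\begin{Definition}\cite{Lic,JM}
Two regular pairs $(\omega,\Omega)$ and $(E,\Lambda)$ are \emph{dual}
if $\Omega^\flat$ and $\Lambda^\sharp$ restrict to mutually inverse
maps between $\im\Lambda^\sharp$ and $\im\Omega^\flat$, and
\[
i_E\Omega=0\,,\qquad i_\omega\Lambda=0\,,\qquad i_E\omega=1\,.
\]
\end{Definition}

From now on we fix two dual pairs. We denote by $\ker E\subset T^*\M$
the annihilator of $E$.

\begin{Lemma}\label{algebra}
We have $\im\Lambda^\sharp=\ker\omega$ and $\im\Omega^\flat=\ker E$.
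Moreover, for each $\alpha\in\ker E$ and $Z\in T\M$,
\begin{equation}\label{split}
(\alpha^\sharp)^\flat=\alpha\,,\qquad
Z=(Z^\flat)^\sharp+\omega(Z)\,E\,,\qquad
\Omega^\sharp=-\Lambda\,.
\end{equation}
\end{Lemma}

\begin{proof}
From $i_\omega\Lambda=0$ and $i_E\Omega=0$ we get
$\im\Lambda^\sharp\subset\ker\omega$ and
$\im\Omega^\flat\subset\ker E$, and all four bundles have rank $2n$.
The first two identities of \eqref{split} are then the definition of
duality, applied to $\alpha$ and to $Z-\omega(Z)E\in\ker\omega$.
Finally, for any covectors $\beta,\gamma$ and $Z=\beta^\sharp$, we have
$\Omega(Z,\gamma^\sharp)=Z^\flat(\gamma^\sharp)
=-\gamma\big((Z^\flat)^\sharp\big)=-\gamma(Z)=-\Lambda(\beta,\gamma)$.
\end{proof}

\begin{Note}\label{hyperplane}
An alternating $k$--linear form is zero if it vanishes whenever $k-1$
of its arguments lie in a given hyperplane. To see this, evaluate it on
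a basis all of whose vectors but one lie in the hyperplane.
\end{Note}

\section{Equivalence of dual structures}

\subsection{Conserved functions}

We call a locally defined function $f$ \emph{conserved} if $E.f=0$.

\begin{Note}\label{enough}
Every covector in $\ker E$ is the differential, at its base point, of a
conserved function. Indeed, $E$ has no zeros, so each point has a chart
$(t,x^1,\dots,x^{2n})$ in which $E=\p/\p t$
\cite[Theorem 9.22]{Lee}, and it suffices to take a linear combination
of the $x^i$.
\end{Note}

The next lemma is the only place where the duality relations are
differentiated.

\begin{Lemma}\label{key}
Let $f,g$ be conserved functions, let $c\in\R$, and put
\[
X:=df^\sharp\,,\qquad Y:=dg^\sharp+c\,E\,.
\]
Then
\begin{equation}\label{identity}
\tfrac12\,i_{df\wedge dg}[\Lambda,\Lambda]+c\,i_{df}[E,\Lambda]
=(i_Y\,i_X\,d\Omega)^\sharp+d\omega(X,Y)\,E\,.
\end{equation}
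\end{Lemma}

\begin{proof}
Both sides equal $d\{f,g\}^\sharp-[X,Y]$. For the left hand side this
is \eqref{schouten}, since $E.f=0$. For the right hand side, note that
$X^\flat=df$ and $Y^\flat=dg$ are closed, and that $\omega(X)=0$ and
$\omega(Y)=c$ are constant. Hence Cartan's formulas give
\[
[X,Y]^\flat=L_X\,dg-i_Y\,L_X\Omega=d\{f,g\}-i_Y\,i_X\,d\Omega\,,
\qquad
\omega([X,Y])=-d\omega(X,Y)\,.
\]
Now take $Z=[X,Y]$ in \eqref{split}.
\end{proof}

\subsection{The equivalence theorem}

The three types of structures differ only in the value prescribed for
$d\omega$. So we treat an arbitrary value.

\begin{Proposition}\label{general}
For each 2--form $F$, the following conditions are equivalent:

\smallskip
{\rm (a)} $d\Omega=0$ and $d\omega=F$;

\smallskip
{\rm (b)} $[E,\Lambda]=-E\wedge(i_EF)^\sharp$ and
$[\Lambda,\Lambda]=2\,E\wedge F^\sharp$.
\end{Proposition}

\begin{proof}
Condition (b) means that the tensors
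\[
P:=\tfrac12[\Lambda,\Lambda]-E\wedge F^\sharp\,,\qquad
Q:=[E,\Lambda]+E\wedge(i_EF)^\sharp
\]
vanish. Let $f,g,c,X,Y$ be as in Lemma \ref{key}. Since
$df(E)=dg(E)=0$, we have
\[
i_{df\wedge dg}(E\wedge F^\sharp)=F(X,dg^\sharp)\,E\,,\qquad
i_{df}\big(E\wedge(i_EF)^\sharp\big)=-F(X,E)\,E\,.
\]
So, subtracting $F(X,Y)\,E$ from both sides of \eqref{identity}, we get
\begin{equation}\label{master}
i_{df\wedge dg}P+c\,i_{df}Q
=(i_Y\,i_X\,d\Omega)^\sharp+(d\omega-F)(X,Y)\,E\,.
\end{equation}
At any given point, $df$ and $dg$ range independently over $\ker E$, by
Note \ref{enough}. Therefore, by Lemma \ref{algebra}, $X$ ranges over
$\ker\omega$ and $Y$ over the whole tangent space.

If (a) holds, the right hand side of \eqref{master} is zero. Taking
$c=0$, and then $g=0$ and $c=1$, we find $P(df,dg,\cdot)=0$ and
$Q(df,\cdot)=0$. Hence $P=0$ and $Q=0$, by Note \ref{hyperplane}.

If (b) holds, the left hand side of \eqref{master} is zero. Applying
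$\omega$, we find $(d\omega-F)(X,Y)=0$. Then
$(i_Y\,i_X\,d\Omega)^\sharp=0$ as well, which means that
$d\Omega(X,Y,Z)=0$ for all $Z\in\im\Lambda^\sharp=\ker\omega$. Hence
$d\omega=F$ and $d\Omega=0$, by Note \ref{hyperplane}.
\end{proof}

\begin{Theorem}[Jany\v{s}ka--Modugno]\label{main}
For dual pairs $(\omega,\Omega)$ and $(E,\Lambda)$:

\smallskip
{\rm (1)} $(\omega,\Omega)$ is almost--cosymplectic--contact if and
only if $(E,\Lambda,\omega)$ is almost--coPoisson--Jacobi;

\smallskip
{\rm (2)} $(\omega,\Omega)$ is cosymplectic if and only if
$(E,\Lambda)$ is coPoisson;

\smallskip
{\rm (3)} $(\omega,\Omega)$ is contact if and only if $(E,\Lambda)$ is
Jacobi.
\end{Theorem}

\begin{proof}
We apply Proposition \ref{general}. For (1), take $F=d\omega$ and use
$i_E\,d\omega=L_E\omega$. For (2), take $F=0$. For (3), take $F=\Omega$
and use $i_E\Omega=0$, $\Omega^\sharp=-\Lambda$, and the fact that
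$d\omega=\Omega$ implies $d\Omega=0$.
\end{proof}

\begin{Remark}
The original proof rests on \cite[Lemma 1.13]{JM}, where
$d\Omega(\alpha^\sharp,\beta^\sharp,\gamma^\sharp)$ and
$d\Omega(\alpha^\sharp,\beta^\sharp,E)$ are expanded for arbitrary
closed 1--forms, in two separate computations. The three equivalences
are then discussed one by one. The converse parts of (2) and (3) are
argued there under the assumption $d\Omega=0$, which above comes out as
a conclusion.

Other approaches work within a larger framework. A\"it Amrane and
Zeglaoui \cite[\S3.3]{AZ} treat almost cosymplectic and contact pairs
by a calculus based on the Koszul bracket on skew algebroids. Twisted
Jacobi structures \cite{NP} are formulated on the Lie algebroid
$T\M\times\R$. De Le\'on et al.\ \cite{LGIMR} obtain a general formula
for $[\Lambda,\Lambda]$ by conjugating the Schouten bracket with a
nondegenerate 2--covariant tensor. Bajo et al.\
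\cite[Theorem 3.10]{BLLZ} compute the Schouten brackets for a closed
2--form and several 1--forms. See also \cite{ACE} for the brackets of
functions associated with a regular pair.

In the present proof a single commutator accounts for both Schouten
brackets, and the single equality \eqref{master} gives all six
implications. We never expand $d\Omega$ on three vector fields. We need
no auxiliary bundle or bracket, no Darboux theorem, and no appeal to
the correspondence between symplectic and Poisson structures.
\end{Remark}

\begin{Remark}
The ingredients are known. The formula for $[X,Y]^\flat$ in Lemma
\ref{key} is the classical computation for Hamiltonian vector fields of
symplectic geometry, see \cite{LM}. In \cite[Proposition 2.6]{BLLZ} the
commutators of Reeb fields are found in the same way, from their
contractions with the 2--form and with the 1--forms. Conserved
functions and vector fields of the type $df^\sharp+h\,E$ are used by
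Jany\v{s}ka \cite{Jan} to describe infinitesimal symmetries, with
Theorem \ref{main} already at hand. The equality \eqref{identity}
carries the same information as \cite[Lemma 1.13]{JM}. What we add is
the reduction of the theorem itself to conserved functions, and the
uniform treatment of the three cases through $F$.
\end{Remark}

\section{Example}

Let $u$ be a function on $\R^3$, with coordinates $(t,q,p)$, and
consider the dual pairs
\[
\omega=dt-u\,dq\,,\quad \Omega=dq\wedge dp\,,\qquad
E=\p_t\,,\quad \Lambda=\p_p\wedge(\p_q+u\,\p_t)\,.
\]
The functions $p$ and $q$ are conserved, with $\{p,q\}=1$,
$dp^\sharp=\p_q+u\,\p_t$ and $dq^\sharp=-\p_p$. From \eqref{schouten}
we obtain
\[
[E,\Lambda]=-(\p_tu)\,E\wedge\p_p\,,\qquad
[\Lambda,\Lambda]=-2\,(\p_pu)\,E\wedge\Lambda\,,
\]
while $d\Omega=0$ and
$d\omega=(\p_pu)\,\Omega-(\p_tu)\,dt\wedge dq$.

Since $(L_E\omega)^\sharp=(\p_tu)\,\p_p$ and
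$E\wedge(d\omega)^\sharp=-(\p_pu)\,E\wedge\Lambda$, the triple
$(E,\Lambda,\omega)$ is almost--coPoisson--Jacobi for every $u$. The
cosymplectic and coPoisson conditions both reduce to
$\p_tu=\p_pu=0$. The contact and Jacobi conditions both reduce to
$\p_tu=0$ and $\p_pu=1$.

\end{document}
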